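\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\lcm}{lcm}

\title{Polynomial maps and generic nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D'Elb\'ee, M\"uller, Ramsey and Siniora embedded every finite $c$-nilpotent group of prime exponent $p>c$ in a finite group of the same kind whose upper and lower central series agree. We show that every finite $c$-nilpotent group, with no condition on its exponent or its prime divisors, embeds in a finite group of class $c$ whose two central series agree. The same holds for finitely generated groups. Our bound on the exponent gives their theorem as a special case. We also prove the cofinal amalgamation property for the finite $c$-nilpotent $p$-groups of unrestricted exponent whenever $c\le 2p$. In particular, there is a generic group among all $c$-nilpotent groups for $c\le4$. For arbitrary $c$ we obtain generic groups in every exponent prime to $c!$, and in the varieties defined by the Zassenhaus filtration at every prime.
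\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The group structures on $\omega$ which satisfy a given set of laws form a Polish space, and a group is called \emph{generic} for these laws if its isomorphic copies are comeager. For nilpotent varieties, the existence of a generic group is a question about amalgams of finite groups. Ivanov and Majcher \cite{IM} found a generic group among the $c$-nilpotent groups of prime exponent $p>c$, using the amalgamation theory of Maier \cite{Maier89} and Baudisch \cite{Baudisch}. They asked whether every finite group in this variety lies in a finite \emph{UL-equivalent} one, that is, one with $\gamma_k=Z_{c+1-k}$ for all $k$. D'Elb\'ee, M\"uller, Ramsey and Siniora \cite{DMRS} proved that it does and deduced the cofinal amalgamation property (CAP).

These results all pass through Lie algebras over a field. The embedding statement, however, makes sense for any nilpotent group. Maier \cite{Maier83} showed that existentially closed $c$-nilpotent groups are UL-equivalent, and Ishida, Mizuno and Takeuchi \cite{IMT} recently did the same in exponent $3$. Those groups are not finitely generated, which leaves the following question.

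\begin{question}
Does every finite $c$-nilpotent group embed in a finite UL-equivalent group of class $c$?
\end{question}

Our first result, Theorem \ref{thm:UL}, is that it does. The order of the larger group is polynomial in the order of the given one. An exponent $n$ grows to at most $n\gcd(n,\lcm(1,\dots,c))$, so it does not grow when $n$ is prime to $c!$. The case $n=p>c$ is the theorem of \cite{DMRS}. The construction also applies to infinite groups, where it preserves finite generation and torsion-freeness. In \cite{DMRS} the larger group is a free product with a cyclic group. Dimension subgroups prevent such a construction from working in general (Remark \ref{rem:rips}), and we use a group of polynomial maps instead.

Our second result concerns amalgamation. Already in exponent $p^2$ a UL-equivalent group need not be an amalgamation base (Remark \ref{rem:notbase}), so a separate argument is needed. Theorem \ref{thm:CAP} establishes (CAP) for three families:
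\begin{itemize}
\item the finite $c$-nilpotent groups whose prime divisors are all at least $c/2$;
\item the finite $c$-nilpotent groups of any fixed exponent prime to $c!$;
\item for all $c$ and $p$, the finite $p$-groups whose Zassenhaus filtration has length at most $c$.
\end{itemize}
Each of the last two families includes the class treated in \cite{DMRS}. The first includes the class of all finite $c$-nilpotent groups when $c\le4$, and so there are generic nilpotent groups of class $3$ and of class $4$ (Corollary \ref{cor:generic}). The theory for class $2$ goes back to Saracino and Wood \cite{SW}. We do not settle (CAP) for all finite $c$-nilpotent $p$-groups when $c>2p$. Remark \ref{rem:limit} shows that a step of our proof fails at $c=2p+2$.

Several of the tools are borrowed. Cubes and translation groups come from the work of Host and Kra \cite{HK} and of Antol\'in Camarena and Szegedy \cite{CS}. Our amalgam is a filtered version of B. H. Neumann's permutational product \cite{Neumann}, and our amalgamation bases resemble the groups that Etingof and Gelaki \cite{EG} build from bijective cocycles. Groups of functions were used by Tursunbaev \cite[Lemma 6.1]{Tur} to place a prescribed filtration inside a lower central series. The first claim in the proof of Theorem \ref{thm:UL} is a statement of that kind.

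\section{Preliminaries}

Fix $c\ge2$. A group is \emph{$c$-nilpotent} if its class is at most $c$, and has \emph{exponent $n$} if it satisfies $x^n=1$. We write $[x,y]=xyx^{-1}y^{-1}$.

\begin{defn}
A member $B$ of a class $\mathbb K$ of groups is an \emph{amalgamation base} if any two extensions of $B$ in $\mathbb K$ embed in a common member of $\mathbb K$ by maps which agree on $B$. The class has the \emph{cofinal amalgamation property} if each of its members embeds in an amalgamation base.
\end{defn}

\begin{defn}
A \emph{Lazard group} is a group with a \emph{Lazard series} $G=G_0=G_1\ge\dots\ge G_{c+1}=1$, meaning that $[G_i,G_j]\le G_{i+j}$, where $G_k=1$ for $k>c$. Its graded Lie ring $\gr G$ has components $\gr_kG=G_k/G_{k+1}$. A homomorphism $G\to H$ is \emph{filtered} if it maps each $G_k$ into $H_k$.
\end{defn}

Subgroups, quotients and products carry the induced series. One always has $\gamma_k(G)\le G_k\le Z_{c+1-k}(G)$.

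\begin{defn}
Let $Y$ and $G$ be Lazard groups. For $f:Y\to G$ put $\partial_xf(y)=f(xy)f(y)^{-1}$. For $k\ge0$, let $P_k(Y,G)$ be the set of $f$ such that
\[
\partial_{x_1}\cdots\partial_{x_r}f(Y)\subseteq G_{k+i_1+\dots+i_r}\qquad\text{whenever }r\ge0\text{ and }x_j\in Y_{i_j}.
\]
The members of $P_0(Y,G)$ are called \emph{polynomial}.

For $\omega\in\{0,1\}^d$ and $S\subseteq\{1,\dots,d\}$ put $\omega_S=\prod_{i\in S}\omega_i$. Let $\Cu^d_k(G)$ be the group of maps $\{0,1\}^d\to G$ generated by the maps $\omega\mapsto g^{\omega_S}$ with $g\in G_{|S|+k}$. A \emph{cube} is an element of some $\Cu^d_0(G)$.
\end{defn}

\begin{fact}[{\cite[Appendix B]{GTZ}, \cite[Section 2.2]{Candela}}]\label{fact:cubes}
\leavevmode
\begin{enumerate}
\item Each element of $\Cu^d_k(G)$ is uniquely a product $\prod_Sg_S^{\omega_S}$ with $g_S\in G_{|S|+k}$, the sets $S$ being taken in colexicographic order.
\item A map $f$ lies in $P_k(Y,G)$ if and only if $f\circ\Cu^d_0(Y)\subseteq\Cu^d_k(G)$ for all $d$.
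\end{enumerate}
\end{fact}

We use the following consequences freely. The sets $P_k(Y,G)$ are groups under pointwise multiplication and satisfy $[P_k,P_l]\le P_{k+l}$ (the Lazard--Leibman theorem). Membership in $P_k$ is preserved by precomposition with polynomial maps. Filtered homomorphisms and word maps are polynomial. Since cubes lift from quotients, a map on a quotient of $Y$ is polynomial as soon as its pullback to $Y$ is.

If $f$ is polynomial and $x\in Y_k$, then $\partial_xf$ is constant modulo $G_{k+1}$. This defines homomorphisms $\gr_kf:\gr_kY\to\gr_kG$, compatible with composition.

\begin{lem}\label{lem:inverse}
If $f:Y\to G$ is polynomial and every $\gr_kf$ is bijective, then $f$ is bijective and $f^{-1}$ is polynomial.
\end{lem}

\begin{proof}
If $x\in Y_k\setminus Y_{k+1}$ then $f(xy)f(y)^{-1}\notin G_{k+1}$, so $f$ is injective. It remains to write a given cube $\kappa'$ of $G$ as $f\circ\kappa$ for a cube $\kappa$. Suppose that $f\circ\kappa\equiv\kappa'$ modulo $G_k$. The cube $\kappa'(f\circ\kappa)^{-1}$ has values in $G_k$, and evaluating at the vertices in order shows that its coefficients $g_S$ lie in $G_k$. For $|S|\le k$ choose $x_S\in Y_k$ whose class is sent to that of $g_S$ by $\gr_kf$. Replacing $\kappa$ by $(\prod_{|S|\le k}x_S^{\omega_S})\kappa$ gives the congruence modulo $G_{k+1}$. We conclude by induction on $k$.
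\end{proof}

For $k\ge1$, let $I_k=I_k(Y)$ be the ideal of $\Z Y$ spanned by the products $(x_1-1)\cdots(x_r-1)$ with $x_j\in Y_{i_j}$ and $\sum i_j\ge k$. Put $I_0=\Z Y$. For the lower central series, $I_k=I_1^k$. A map $f$ from $Y$ to an abelian Lazard group $X$ is always extended linearly to $\Z Y$. Then $f\in P_k(Y,X)$ if and only if $f(I_j)\subseteq X_{j+k}$ for all $j$.

\section{The polynomial construction}

We use polynomial maps in two ways. First, the polynomial maps from an abelian group $T$ to $G$, extended by the shifts, form a group in which a chosen Lazard series of $G$ is induced by the lower central series. If the chosen series is maximal, the upper central series is the same. Second, the permutations of a Lazard group which respect its cubes face by face form a $c$-nilpotent group, and we find amalgams inside it.

\subsection{Embedding in UL-equivalent groups}

\begin{lem}\label{lem:maximal}
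Every Lazard series on a group $G$ is contained, term by term, in one for which no nonzero element of $\gr_kG$ with $k<c$ is central in $\gr G$.
\end{lem}

\begin{proof}
By Zorn's lemma we may take the series maximal. Suppose that $k<c$ and that $g\in G_k$ satisfies $[g,G_j]\subseteq G_{k+j+1}$ for all $j\ge1$. Put $K=\langle g\rangle G_{k+1}$. Then $[K,G_j]\le G_{k+1+j}$. Since $K/G_{k+1}$ is cyclic, also $[K,K]=[K,G_{k+1}]\le G_{2k+2}$. So replacing $G_{k+1}$ by $K$ gives a Lazard series, and $g\in G_{k+1}$ by maximality.
\end{proof}

\begin{thm}\label{thm:UL}
Every nontrivial $c$-nilpotent group $A$ embeds in a UL-equivalent group $H$ of class $c$ with the following properties.
\begin{enumerate}
\item If $A$ is finite, then $|H|\le|A|^{4^c}$.
\item If $A$ is finitely generated, or torsion-free, then so is $H$.
\item If $A$ has exponent $n\ge1$, then $H$ has exponent $n\gcd(n,\lcm(1,\dots,c))$.
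\end{enumerate}
\end{thm}

\begin{proof}
Let $n$ be the least positive exponent of $A$, or $0$ if there is none. Give $G=A\times\Z/n\Z$ a Lazard series in which $G_c$ contains a generator $z$ of the second factor, and enlarge it by Lemma \ref{lem:maximal}. Let $T=(\Z/n\Z)^c$, with $T_2=0$, standard generators $e_j$ and coordinates $x_j$. Write $P_k=P_k(T,G)$ and put
\[
H=P_1\rtimes T,
\]
where $T$ acts by shifts, so that $[t,f]=\partial_tf$. Setting $H_k=P_k$ for $k\ge2$ defines a Lazard series on $H$. The constant maps form a copy of $G$.

\textbf{Claim 1}: $H_k=\gamma_k(H)$ for all $k$.

\emph{Proof of Claim}: It suffices to show that $P_k\le[T,P_{k-1}]$ for $k\ge2$. First let $f\in P_k$ be independent of $x_j$, and put $F(x)=f(x)^{x_j}$. Then $[e_j,F]=f$. For a $d$-dimensional cube $\kappa$ of $T$, write $x_j\circ\kappa=a_0+\sum a_i\omega_i$ and $u=f\circ\kappa\in\Cu^d_k(G)$. Then $F\circ\kappa=u^{a_0}\prod_i(u^{a_i})^{\omega_i}$. The endomorphism $v\mapsto v^{\omega_i}$ takes the generators of $\Cu^d_k(G)$ into $\Cu^d_{k-1}(G)$. Hence $F\in P_{k-1}$.

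Now let $f\in P_k$ be arbitrary. Let $\pi_j:T\to T$ set the $j$th coordinate to zero, and define $f_0=f$ and $f_j=f_{j-1}\cdot(f_{j-1}\circ\pi_j)^{-1}$. The map $f_c$ is trivial on every coordinate hyperplane. Therefore
\[
f_c(x)=\partial_{x_1e_1}\cdots\partial_{x_ce_c}f_c(0)\in G_{k+c}=1 .
\]
So $f$ is a product of the maps $f_{j-1}\circ\pi_j\in P_k$, each of which omits a variable.

\textbf{Claim 2}: For $k<c$, no nonzero element of $\gr_kH$ is central in $\gr H$.

\emph{Proof of Claim}: Let $h=ft\in H_k$ have central image, where $f\in P_k$, $t\in T$, and $t=0$ unless $k=1$. For every $s\in T$ we have $\partial_sf=[s,h]\in P_{k+2}$. With $g=f(0)$, it follows that $fg^{-1}\in P_{k+1}$, so we may assume $h=gt$. As $t$ commutes with constants, $[g,G_j]\subseteq G_{k+j+1}$ for all $j\geq1$. Thus $g\in G_{k+1}$, and we may assume $h=t$ and $k=1$. The map $F(x)=z^{x_j}$ lies in $P_{c-1}$, so $z^{x_j(t)}=[t,F]\in H_{c+1}=1$. This holds for every $j$, so $t=0$.

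We deduce $Z_{c+1-k}(H)=H_k$ by downward induction on $k$. Suppose that $h\in Z_{c+1-k}(H)$ lies in $H_i\setminus H_{i+1}$ with $i<k\le c$. Then $[h,H]\subseteq H_{k+1}\le H_{i+2}$. So the image of $h$ in $\gr_iH$ commutes with $\gr_1H$, which generates $\gr H$ by Claim 1. This contradicts Claim 2. Hence $H$ is UL-equivalent, and it has class $c$ since $z\in H_c$.

All $c$-fold derivatives of a map in $P_1$ are trivial. By induction on $\sum x_j$, such a map is determined by its values at the $\binom{2c-1}{c}$ points with $x_j\ge0$ and $\sum x_j<c$. So $P_1$ embeds in $G^{\binom{2c-1}{c}}$. This gives (2), because subgroups of finitely generated nilpotent groups are finitely generated. It also gives $|H|\le|A|^{\binom{2c}{c}+c}\le|A|^{4^c}$.

For (3), both $P_1$ and $T$ have exponent $n$, so $H$ has exponent $n^2$. Put $N=n\lcm(1,\dots,c)$. The Hall--Petrescu formula gives $f^Nt^N=(ft)^N\prod_{j=2}^cu_j^{\binom Nj}$ with $u_j\in\gamma_j(H)\le P_1$. Since $n$ divides $\binom Nj=\frac Nj\binom{N-1}{j-1}$, we get $(ft)^N=1$. So $H$ has exponent $\gcd(n^2,N)$.
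\end{proof}

For a prime $n=p\le c$ the theorem gives exponent $p^2$. This cannot be lowered when $p=2$, or when $p=3$ and $c\ge4$, since groups of exponent $2$ and $3$ have class at most $1$ and $3$ respectively.

\begin{rem}\label{rem:rips}
The group constructed in \cite{DMRS} retracts onto $A$. This is not always possible. Let $H$ be UL-equivalent of class $c\ge5$. For fixed $y_i\in H$, the left-normed commutator $x\mapsto[x,y_1,\dots,y_{c-3}]$ lies in $P_{c-3}(H,H)$ and has values in the abelian group $H_{c-2}$. It is therefore trivial when $x-1\in I_4(H)$, and any such $x$ lies in $Z_{c-3}(H)=\gamma_4(H)$. Rips \cite{Rips} found a finite $2$-group $A$ of class $3$ with an element $x\ne1$ such that $x-1\in I_4(A)$. If $A\le H$, then $A\cap\gamma_4(H)\ne1$, so $H$ does not retract onto $A$.
\end{rem}

\subsection{An amalgam of Lazard groups}

\begin{defn}
Let $B\le D$ be a filtered inclusion of Lazard groups. We say that $B$ is \emph{split in $D$} if there are a Lazard group $X$ with $X_c=1$ and a polynomial map $r:D\to X$ such that $\gr_k(r|_B)$ is bijective for all $k<c$.
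\end{defn}

\begin{lem}\label{lem:equivariant}
If $B$ is split in $D$, there is a polynomial map $r_D:D\to B/B_c$ with $r_D(bd)=b\,r_D(d)$ for all $b\in B$ and $d\in D$.
\end{lem}

\begin{proof}
The map $r$ is constant on cosets of $D_c$. So $(b,d)\mapsto(r(bd),d)$ is a polynomial map $B/B_c\times D\to X\times D$, and it is bijective on every $\gr_k$. By Lemma \ref{lem:inverse}, the equation $r(b^{-1}d)=1$ has a unique solution $b=r_D(d)$, which is polynomial in $d$. Uniqueness gives the stated identity.
\end{proof}

For a finite Lazard group $G$, let $\Theta_k(G)$ be the group of permutations $\alpha$ of $G$ with the following property: whenever $|S|=k$, applying $\alpha$ to the entries of a cube at the vertices with $\omega_S=1$ gives a cube. Left multiplications lie in $\Theta_1(G)$.

The commutator of $\alpha$ applied on one face with $\beta$ applied on another is $[\alpha,\beta]$ applied on their intersection. Hence $[\Theta_k,\Theta_1]\le\Theta_{k+1}$. By Fact \ref{fact:cubes}(1), two $(c+1)$-dimensional cubes cannot differ at the top vertex alone, so $\Theta_{c+1}=1$. Thus $\Theta_1(G)$ is $c$-nilpotent.

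\begin{prop}\label{prop:amalgam}
Let $B$ be split in the finite Lazard groups $C$ and $D$, and put $G=(C\times D)/\{(z,z^{-1}):z\in B_c\}$. Then $C$ and $D$ embed in $\Theta_1(G)$ by maps which agree on $B$.
\end{prop}

\begin{proof}
Both $C$ and $D$ embed in $G$. With $r_C$ and $r_D$ as in Lemma \ref{lem:equivariant}, define
\[
\Phi(x,y)=(ux,u^{-1}y),\qquad\text{where }u\in B\text{ lifts }r_D(y)r_C(x)^{-1}.
\]
The rule $u\mapsto(u,u^{-1})$ is a well-defined polynomial map $B/B_c\to G$. So $\Phi$ is a polynomial map $G\to G$. Equivariance of $r_C$ and $r_D$ gives
\[
\Phi^2=\mathrm{id}\qquad\text{and}\qquad\Phi(bx,y)=(1,b)\,\Phi(x,y)\quad\text{for }b\in B.
\]
In particular $\Phi$ permutes the cubes, so it normalizes $\Theta_1(G)$. Write $\lambda_g$ for left multiplication by $g$. The embeddings $x\mapsto\lambda_{(x,1)}$ and $y\mapsto\Phi\lambda_{(1,y)}\Phi$ agree on $B$.
\end{proof}

\section{Topological genericity}

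Let $\mathfrak Z_{c,p}$ be the variety of groups $G$ with $\gamma_i(G)^{p^j}=1$ whenever $ip^j>c$. For $p>c$ it is the variety of $c$-nilpotent groups of exponent $p$.

\begin{thm}\label{thm:CAP}
The following classes have the cofinal amalgamation property:
\begin{enumerate}
\item the finite $c$-nilpotent $\Pi$-groups, where $\Pi$ is any set of primes $p$ with $2p\ge c$;
\item the finite $c$-nilpotent groups of exponent $n$, where $n$ is prime to $c!$;
\item the finite groups in $\mathfrak Z_{c,p}$, where $p$ is any prime.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:notbase}
This does not follow from Theorem \ref{thm:UL}. Let $c=2$, let $p$ be odd, and let $C$ be the free $2$-nilpotent group of exponent $p^2$ on $x,y,y'$. The subgroup $B=\langle x^p,y,y'\rangle$ satisfies $Z(B)=[B,B]$. Let $D=(B\times\langle z\rangle)\rtimes\langle v\rangle$, where $z$ and $v$ have order $p$, $[v,x^p]=z$, and $v$ commutes with $y,y',z$. In a $2$-nilpotent amalgam of $C$ and $D$ over $B$ we would have $z=[v,x^p]=[v^p,x]=1$.
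\end{rem}

For (1) and (2) we will construct groups $B$ which are split in every extension $D$. The splitting is read off from the commutators of an element of $D$ with the elements of $B$. Throughout the next two subsections $p$ is a prime with $c\le2p$, and we put
\[
m=\lfloor c/2\rfloor,\qquad q=\lceil c/2\rceil,\qquad\text{so that }m+q=c\text{ and }m\le q\le p.
\]

\subsection{Translating to abelian groups}

Write $\Log(1+u)=\sum_{j=1}^{p-1}(-1)^{j-1}u^j/j$. Let $R$ be the free associative $\Z_{(p)}$-algebra on finitely many letters $a_i$, modulo the monomials of degree greater than $p$. Let $R_j$ be the span of the monomials of degree at least $j$. The following results of Magnus, Witt and Lazard are classical.

\begin{fact}[{\cite[Chapter 5]{MKS}, \cite[Chapters 9 and 10]{Khu}}]\label{fact:magnus}
\leavevmode
\begin{enumerate}
\item In each multidegree, the Lie elements of $R$ form a direct summand, isomorphic to the corresponding component of the free Lie algebra.
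\item The $\Z_{(p)}$-powered group $\Gamma$ generated by the $1+a_i$ is free on them among $\Z_{(p)}$-powered groups of class at most $p$. The group $\Gamma\cap(1+R_p)$ consists of the $1+\sigma$ with $\sigma$ a Lie element of degree $p$. Here commutators of length $p$ correspond to the same Lie brackets.
\item There is a word $h(x,y)$, equal to $xy$ times a product of $\Z_{(p)}$-powers of commutators, with $\Log h(x,y)\equiv\Log x+\Log y$ modulo $R_p$ for $x,y\in1+R_1$.
\end{enumerate}
\end{fact}

We need the additive part of the Lazard correspondence one step beyond its usual range.

\begin{lem}\label{lem:add}
Let $G$ be a finite Lazard $p$-group with $G_s=G$ and $G_{ps+1}=1$, where $s\ge1$. There is an abelian group law $\oplus$ on $G$ such that:
\begin{enumerate}
\item $x\oplus y\equiv xy$ modulo $G_{k+1}$ whenever $x\in G_k$, and each $G_k$ is a $\oplus$-subgroup;
\item the identity map $G\to(G,\oplus)$ is polynomial.
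\end{enumerate}
If $W\le G$ is abelian and its image in $\gr_sG$ is a direct summand, then $\oplus$ can be chosen to agree with the product on $W$.
\end{lem}

\begin{proof}
Write $M=\gr_sG$ as a direct sum of cyclic groups, some of which span the image of $W$. Regard their generators as letters. In each multidegree of total degree $p$, project the monomials onto the Lie elements and evaluate in $\gr_{ps}G=G_{ps}$. The value of a monomial is killed by the order of each of its letters. So we obtain a homomorphism $\pi:M^{\otimes p}\to G_{ps}$. It sends Lie brackets to the corresponding commutators, and it kills tensors formed from $W$ alone.

Take $R$ on three letters, and define an abelian group law on $1+R_1$ by $\Log(x\oplus y)=\Log x+\Log y$. By Fact \ref{fact:magnus}(3), applied to two letters and followed by substitution,
\[
x\oplus y=h(x,y)\bigl(1+\tau(x-1,y-1)\bigr).
\]
Here $\tau$ is a homogeneous noncommutative polynomial of degree $p$ which vanishes when either argument is zero. In particular $\Gamma(1+R_p)$ is closed under $\oplus$. Writing $\bar x$ for the image of $x\in G$ in $M$, define on $G$
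\[
x\oplus y=h(x,y)\,\pi(\tau(\bar x,\bar y)).
\]
Given $g_1,g_2,g_3\in G$, send $1+a_i$ to $g_i$, and send $1+\sigma$ to $\pi(\sigma(\bar g_1,\bar g_2,\bar g_3))$ for $\sigma\in R_p$. By Fact \ref{fact:magnus}(2) this defines a homomorphism $\Gamma(1+R_p)\to G$, and it respects $\oplus$. So $\oplus$ is associative and commutative on $G$, with neutral element $1$. The congruence in (1) and the statement about $W$ are clear from the formula. The congruence gives inverses in each $G_k$ by successive approximation.

The map $(x,y)\mapsto\pi(\tau(\bar x,\bar y))$ has values in $G_{ps}$. It is killed by any $p+1$ derivatives, and by a single derivative in a direction from $G_{s+1}\times G_{s+1}$. So it is polynomial, and hence so is $\oplus:G\times G\to G$. The cubes of $G$ are therefore closed under $\oplus$, and they include all cubes of $(G,\oplus)$. Thus the identity map $(G,\oplus)\to G$ is polynomial, and (2) follows from Lemma \ref{lem:inverse}.
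\end{proof}

Regard $\T=\mathbb Q/\Z$ as a Lazard group with $\T_c=\T$. A \emph{character} is a homomorphism to $\T$.

\begin{lem}\label{lem:pairing}
Let $D$ be a finite Lazard $p$-group. Let $W$ be either $D_c$, or an abelian subgroup of $D_2$ whose image in $\gr_2D$ is a direct summand. Then every character of $W$ extends to a polynomial map $\phi:D_2\to\T$. The biadditive extension of $\langle x,y\rangle=\phi([x,y])$ to $\Z D$ vanishes when either argument is $1$, and
\[
\langle I_i(D),I_j(D)\rangle=0\qquad\text{for }i+j>c.
\]
\end{lem}

\begin{proof}
Since $D_{2p+1}=1$, Lemma \ref{lem:add} applies to $D_2$ with $s=2$. In both cases $\oplus$ may be taken to agree with the product on $W$. Extend the character to a character $\phi$ of $(D_2,\oplus)$. The displayed identity holds because $(x,y)\mapsto\phi([x,y])$ is polynomial on $D\times D$.
\end{proof}

We use two kinds of dual. For a finite Lazard $p$-group $Y$, put
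\[
Y^\vee=\{f\in P_1(Y,\T):f(1)=0\}=\operatorname{Hom}(I_1/I_c,\T).
\]
This is a finite abelian Lazard $p$-group, in which $Y^\vee_k$ is the annihilator of $I_{c-k+1}$. For a finite abelian Lazard $p$-group $X$ with $X_c=0$, let $X^*$ be its character group, with $X^*_k$ the annihilator of $X_{c-k+1}$. Evaluation gives a filtered inclusion $X\le(X^*)^\vee$.

\begin{defn}
Such a group $X$ is \emph{admissible} if the inclusion $X_q\to X$ is a composite of filtered homomorphisms
\[
X_q\xrightarrow{\ (\beta_i)\ }Y_{(1)}^\vee\oplus\dots\oplus Y_{(r)}^\vee\xrightarrow{\ \iota\ }X
\]
for some finite Lazard $p$-groups $Y_{(i)}$.
\end{defn}

If $c=2q$ and $U$ is abelian with $U_q=U$ and $U_{q+1}=0$, then $I_{q+1}(U^*)=I_c(U^*)=I_1(U^*)^2$. Hence
\begin{equation}\label{eq:U}
U=(U^*)^\vee .
\end{equation}

\begin{lem}\label{lem:retract}
If $X$ is admissible, there is a filtered homomorphism $\rho:(X^*)^\vee\to X$ which is the identity on $X$.
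\end{lem}

\begin{proof}
Let $K=X^*_{m+1}$, the annihilator of $X_q$. For $\xi\in X^*$ write $[\xi]$ for the corresponding element of $\Z X^*$. For $f\in(X^*)^\vee$ put $Lf(\xi)=f(\Log[\xi])$. This is a fixed $\Z_{(p)}$-linear combination of the maps $\xi\mapsto f(j\xi)$, so $L$ is a filtered endomorphism of $(X^*)^\vee$. It fixes $X$ pointwise.

The element $\Log[\xi+\xi']-\Log[\xi]-\Log[\xi']$ is a combination of monomials of degree at least $p$ in $[\xi]-1$ and $[\xi']-1$, each involving both. For $\xi'\in K$ these monomials lie in $I_{m+p}\subseteq I_c$. Hence
\[
Lf(\xi+\xi')=Lf(\xi)+Lf(\xi')\qquad(\xi\in X^*,\ \xi'\in K).
\]
So $Lf$ agrees on $K$ with some $x\in X$, unique modulo $X_q$, and $Lf-x\in(X^*/K)^\vee$.

Identify $X^*/K$ with the character group of $X_q$. Define $\eta_i:Y_{(i)}\to X^*/K$ by $\eta_i(y)(x')=\beta_i(x')(y)$. Since $\beta_i$ is filtered, $\eta_i(I_j)$ annihilates $X_q\cap X_{c-j+1}$, so $\eta_i$ is polynomial. Put
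\[
\rho(f)=x+\iota\bigl(((Lf-x)\circ\eta_i)_i\bigr).
\]
For $x'\in X_q$ we have $\iota((x'\circ\eta_i)_i)=x'$, so this does not depend on the choice of $x$. It follows that $\rho$ is additive and fixes $X$.

Finally, let $f\in(X^*)^\vee_k$, so that $Lf$ vanishes on $X^*_{c-k+1}$. If $k\le q$, this group lies in $K$, and so $x\in X_k$. If $k>q$, it contains $K$, and we may take $x=0$. In both cases $\rho(f)\in X_k$.
\end{proof}

\subsection{Constructing amalgamation bases}

Let $G$ be a finite $c$-nilpotent $p$-group, with its lower central series. Choose a power $N>1$ of $p$ such that $\binom Nj$ annihilates $I_1(G)/I_c(G)$ for $1\le j\le c$. Every large enough power will do. Let $G^+=G\times\langle t\rangle$ with $t$ of order $N$, again with its lower central series. It acts on functions by $(gf)(y)=f(yg)$. Put
\[
\W(G)=\Bigl\{f\in P_1(G^+,\T):\sum_{j=0}^{N-1}f(t^j)=0\Bigr\},\qquad\W(G)_k=\W(G)\cap P_k(G^+,\T).
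\]

\begin{lem}\label{lem:module}
The group $\W=\W(G)$ is a finite $p$-group, invariant under $G^+$.
\begin{enumerate}
\item The map $f\mapsto f-f(1)$ identifies $\W/\W_c$ with $(G^+)^\vee$ as Lazard groups.
\item In $\W\rtimes G^+$ we have $[G^+_i,\W_k]\le\W_{i+k}$ and $[t,\W_k]=\W_{k+1}$ for $i,k\ge1$. Hence $\gamma_k(\W\rtimes G^+)=\W_k\rtimes G^+_k$.
\item If $p>c$, we may take for $N$ any power $N>1$ of $p$ with $G^N=1$, and then $N\W=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $f\in P_1(G^+,\T)$ put
\[
\Sigma f(y)=\sum_{j=0}^{N-1}f(t^jy)=\sum_{j=1}^c\binom Nj\partial_t^{j-1}f(y).
\]
This function is $t$-invariant, and it is constant on $G$ by the choice of $N$. So it is constant, and $\W=\ker\Sigma$ is invariant. On constants, $\Sigma$ is multiplication by $N$, which is surjective with kernel of order $N$. This proves (1) and shows that $\W$ is a finite $p$-group.

The inclusion in (2) is clear from the description of $P_k$ by the ideals $I_j$. Given $f\in\W_{k+1}$, put $F(t^jg)=\sum_{i=0}^{j-1}f(t^ig)$ for $g\in G$ and $j\geq0$. This is well defined because $\Sigma f=0$. We have $F|_G=0$ and $\partial_tF=f$. Hence $F$ annihilates
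\[
I_{c-k+1}(G^+)=I_{c-k+1}(G)+(t-1)I_{c-k}(G^+).
\]
After adding a constant, $F\in\W_k$ and $[t,F]=f$.

If $p>c$, then $N$ divides $\binom Nj$ for $1\le j\le c$. So $0=g^N-1$ is a unit multiple of $N(g-1)$ modulo $I_c$, for each $g\in G^+$. Thus $N$ annihilates $I_1/I_c$ for both $G$ and $G^+$. It follows that $Nf=Nf(1)=\Sigma f$, which gives (3).
\end{proof}

We apply this construction twice. The first application makes a group polynomially equivalent, modulo its last term, to an admissible abelian group.

\begin{prop}\label{prop:E}
Every finite $c$-nilpotent $p$-group $A$ embeds in a finite $c$-nilpotent $p$-group $E$ with the following property. For the lower central series on $E$, there are an admissible group $X$ and a polynomial map $\ell:E\to X$ such that $\ell(1)=0$ and $\gr_k\ell$ is bijective for all $k<c$.
\end{prop}

\begin{proof}
The subgroup $M=\gamma_{m+1}(A)$ is abelian. Form $Y=(A/M)^+$ and $\W(A/M)$, with $N$ a multiple of the exponent of $A$. Put $A^+=A\times\langle t\rangle$, so that $Y=A^+/M$. Let $W$ be a direct sum of $r=|M|$ copies of $\W(A/M)$, indexed by the characters $\chi$ of $M$. The formula
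\[
\mu(b)_\chi(y)=\chi(yby^{-1})
\]
defines an injective $A^+$-equivariant homomorphism $\mu:M\to W$. It maps $\gamma_k(A)$ into $W_k$ for $k>m$. Put
\[
E=(W\rtimes A^+)/\{\mu(b)^{-1}b:b\in M\}.
\]
Both $W$ and $A^+$ embed in $E$, and $E/W=Y$. By Lemma \ref{lem:module}(2), the lower central series of $E$ is $E_k=W_kA^+_k$. It follows that $E_k\cap W=W_k$, and that $E_k=W_k$ for $k>m$. We identify $W/W_c$ with $(Y^\vee)^r$.

Write $I_k=I_k(E)$ and work in the finite ring $I_1/I_c$. Put $U=Y_q$, which is trivial when $c$ is odd, and $Q=W_q/W_c\oplus U$.

\textbf{Claim}: There is a homomorphism $\theta:I_q/I_c\to Q$ such that
\begin{enumerate}
\item[(a)] $\theta(I_k)\subseteq Q_k$, and $e\mapsto\theta(e-1)$ is an isomorphism $E_k/E_c\to Q_k$, for $q\le k\le c$;
\item[(b)] $\theta(w-1)=(w,0)$ for $w\in W_q$, and $\theta$ annihilates $I_1(W)^p$.
\end{enumerate}

\emph{Proof of Claim}: The image of $W_2$ in $\gr_2E$ is everything if $m=1$, and has the complement $\gr_2A^+\cong\gr_2Y$ if $m\ge2$. So Lemma \ref{lem:pairing} applies to the character $w\mapsto w_\chi(1)$ of $W_2$ and gives a pairing $\langle\ ,\ \rangle_\chi$. Let $u\in I_k$ with $k\ge q$. The function $y\mapsto\langle y,u\rangle_\chi$ on $A^+$ annihilates $I_{c-k+1}(A^+)\supseteq I_{m+1}(A^+)$. So it factors through $Y$ and lies in $Y^\vee_k$. Letting $\chi$ vary, we obtain $\theta'(u)\in W_k/W_c$.

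For $w\in W$ we have $\langle y,w\rangle_\chi=w_\chi(y)-w_\chi(1)$, which is additive in $w$. Hence $\theta'(w-1)=w$ for $w\in W_q$, and $\theta'$ annihilates $I_1(W)^p$.

Since $Y_{p+1}=1$, Lemma \ref{lem:add} applies to $Y$ with $s=1$. The linear extension of $E\to(Y,\oplus)$ restricts to a homomorphism $\theta'':I_q\to U$. It annihilates $I_{q+1}$ and $I_q\cap I_1(W)$, and it sends $e-1$ to the image of $e$ in $E_q/W_q=U$. Put $\theta=(\theta',\theta'')$. The map $e\mapsto\theta(e-1)$ is a homomorphism on $E_q$ because $I_q^2\subseteq I_c$. It is the identity on $W_q/W_c$ and induces the identity on the quotient $U$. This proves the claim.

By Fact \ref{fact:magnus}(3) and the inclusion $I_1^p\subseteq I_q$, the set $\Lambda=\Log E+I_q$ is an additive subgroup of $I_1/I_c$. Put $X=\Lambda/\ker\theta$, let $X_k$ be the image of $\Lambda\cap I_k$, and let $\ell$ be induced by $\Log$. The map $\Log$ is polynomial, being a linear combination of the maps $e\mapsto e^j-1$.

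For $k\ge q$, property (a) shows that $\theta$ identifies $X_k$ with $Q_k$. Also $\Log e=e-1$ on $E_q$. So $\gr_k\ell$ is bijective for $q\le k<c$.

Now let $k\le q$. If $\Log e\in I_k$, then $e-1\in I_k$, since the two differ by a unit factor. Applying the polynomial map $E\to(E/E_q,\oplus)$ of Lemma \ref{lem:add} gives $e\in E_k$. Thus $\Lambda\cap I_k=\Log E_k+I_q$, and $\gr_k\ell$ is bijective for $k<q$ as well.

It remains to see that $X$ is admissible. On the abelian group $W$, the map $\Log$ is additive modulo $I_1(W)^p$. By (b), $\ell$ therefore induces a filtered homomorphism $(Y^\vee)^r=W/W_c\to X$ which agrees with $\theta^{-1}$ on $W_q/W_c$. So the inclusion $X_q\to X$ is the composite
\[
X_q\xrightarrow{\ \theta\ }(Y^\vee)^r\oplus U\xrightarrow{\ (\ell,\ \theta^{-1}|_U)\ }X,
\]
and $U$ is either trivial or of the form \eqref{eq:U}.
\end{proof}

\begin{prop}\label{prop:B}
Let $E$ be as in Proposition \ref{prop:E}. Put $V=\W(E)$ and $B=V\rtimes E^+$, with its lower central series. Then $B$ is split in every finite Lazard $p$-group $D\ge B$.
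\end{prop}

\begin{proof}
The inclusion is filtered, since $\gamma_k(B)\le D_k$. Extend $\ell$ to $E^+$ by adding to $X$ a summand $\langle t\rangle$ in degree $1$. The enlarged $X$ is still admissible: $X_q$ is unchanged if $q>1$, and \eqref{eq:U} applies if $q=1$. Let $\rho$ be given by Lemma \ref{lem:retract}. Define a filtered homomorphism
\[
\sigma:X^*\to(E^+)^\vee=V/V_c,\qquad\sigma(\xi)=\xi\circ\ell .
\]
Let $\varepsilon:V\to\T$ be evaluation at $1$. Extend $\varepsilon|_{V_c}$ to a character of $D_c$, and take $\phi$ and $\langle\ ,\ \rangle$ from Lemma \ref{lem:pairing}. By that lemma, the formulas
\[
r_1(d)(y)=\langle y,d\rangle,\qquad r_2(d)(\xi)=\langle d,\sigma(\xi)\rangle
\]
define polynomial maps $r_1:D\to(E^+)^\vee$ and $r_2:D\to(X^*)^\vee$. The second formula makes sense because $V_c$ is central in $D$.

The map $\psi=\phi-\varepsilon$ on $V_2$ is polynomial and vanishes on $V_c$. We first check that it does not affect leading terms.

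\textbf{Claim}: If $Y$ is a Lazard group, $1\le k<c$ and $F\in P_k(Y,V_2)$, then $\psi\circ F\in P_{k+1}(Y,\T)$.

\emph{Proof of Claim}: For a cube $\kappa$ of $Y$, write $F\circ\kappa=\sum_Sv_S\omega_S$ with $v_S\in V_2\cap V_{|S|+k}$. In the group ring of $V_2$,
\[
[F(\kappa(\omega))]=\prod_S\bigl(1+\omega_S([v_S]-1)\bigr).
\]
Let $|S'|\ge c-k$. The coefficient of $\omega_{S'}$ is a sum of products $\prod_i([v_{S_i}]-1)$ with $\bigcup_iS_i=S'$. A product with two or more factors lies in $I_{|S'|+2k}\subseteq I_{c+1}$. The remaining term is $[v_{S'}]-1$, with $v_{S'}\in V_c$. All of these are annihilated by $\psi$. So $\psi\circ F\circ\kappa$ has degree less than $c-k$ in $\omega$, which proves the claim.

Let $k<c$. For $v\in V_k$, apply the claim to $F(y)=[y,v]$ on $E^+$. Since $\varepsilon([y,v])=v(y)-v(1)$, we get $r_1(v)\equiv v$ modulo $V_{k+1}$. Also $r_2(v)=0$, as $V$ is abelian.

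For $e\in E^+_k$, apply the claim to $F(\xi)=[e,\sigma(\xi)]$ on $X^*$. Since $\varepsilon(F(\xi))=\xi(\ell(e))$, we get $\rho(r_2(e))\equiv\ell(e)$ modulo $X_{k+1}$.

So the polynomial map $(r_1,\rho\circ r_2):D\to V/V_c\times X$ induces on $\gr_kB=\gr_kV\oplus\gr_kE^+$ a triangular map with diagonal entries $\mathrm{id}$ and $\gr_k\ell$. Both are bijective, so $B$ is split in $D$.
\end{proof}

\subsection{Obtaining the generic groups}

For the third class in Theorem \ref{thm:CAP} we use the theorem of Jennings and Lazard.

\begin{fact}[{\cite[Chapters 11 and 12]{DDMS}}]\label{fact:jennings}
Let $G$ be a finite $p$-group and let $J$ be the augmentation ideal of $\F_pG$. Then $G\cap(1+J^k)=\prod_{ip^j\ge k}\gamma_i(G)^{p^j}$. These subgroups form the \emph{Zassenhaus filtration}, which is a Lazard series if $G\in\mathfrak Z_{c,p}$.
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:CAP}]
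A finite nilpotent group is the product of its Sylow subgroups, and the trivial group is an amalgamation base. So it is enough to treat $p$-groups.

(1) Given $A$, take $B\ge A$ from Propositions \ref{prop:E} and \ref{prop:B}. Give any two extensions $C$ and $D$ of $B$ in the class their lower central series. Then $B$ is split in both. By Proposition \ref{prop:amalgam} they have a finite $c$-nilpotent amalgam, and their images in it generate a $p$-group.

(2) Here $p>c$. In a $p$-group of class less than $p$, the elements of order dividing $n$ form a subgroup, by the Lazard correspondence. Take $N=n$ in both applications of Lemma \ref{lem:module}. Then $E$, $B$ and the amalgam in (1) are generated by elements of order dividing $n$. So they all have exponent $n$.

(3) Now $c$ and $p$ are arbitrary. A finite $A\in\mathfrak Z_{c,p}$ acts faithfully on $\F_pA/J^{c+1}$ and trivially on each $J^k/J^{k+1}$. After adding trivial summands, this embeds $A$ in a group $B$ of all block unitriangular matrices over $\F_p$ with $c+1$ nonempty diagonal blocks. The group $B$ lies in $\mathfrak Z_{c,p}$ by Fact \ref{fact:jennings}. Commuting with elementary matrices shows that $\gamma_k(B)$ and $Z_{c+1-k}(B)$ both consist of the matrices whose first $k-1$ block superdiagonals vanish. So $B$ is UL-equivalent.

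Let $D\ge B$ be a finite group in $\mathfrak Z_{c,p}$, with its Zassenhaus filtration, and let $J$ now be the augmentation ideal of $\F_pD$. As $B$ has only one Lazard series, $\gr_kB$ embeds in $\gr_kD\le J^k/J^{k+1}$. Choose linear retractions $\F_pD/J^{k+1}\to\gr_kB$. Together they give a polynomial map $D\to\bigoplus_{k<c}\gr_kB$, which shows that $B$ is split in $D$. By Proposition \ref{prop:amalgam}, any two such extensions have an amalgam $\Theta_1(G)$, where $G\in\mathfrak Z_{c,p}$ carries its Zassenhaus filtration.

It remains to check that $\Theta_1(G)\in\mathfrak Z_{c,p}$. View $\F_p$ as a subgroup of $\T$. By Fact \ref{fact:jennings}, the functions in $P_0(G,\F_p)$ separate the points of $G$. If $\alpha\in\Theta_1(G)$ and $\kappa$ is a cube, then $\kappa$ and $\alpha\circ\kappa$ are opposite faces of a cube. Hence $f\circ\alpha-f\in P_{k+1}(G,\F_p)$ for $f\in P_k(G,\F_p)$. So $\Theta_1(G)$ acts faithfully on $P_0(G,\F_p)$ and trivially on the $c+1$ factors $P_k/P_{k+1}$. It is thus a $p$-group, and it lies in $\mathfrak Z_{c,p}$ by Fact \ref{fact:jennings}.
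\end{proof}

The passage from (CAP) to genericity is standard \cite{IM}. We include the short argument, which also describes the generic group.

\begin{cor}\label{cor:generic}
Each of the following varieties has a generic group:
\begin{enumerate}
\item all $c$-nilpotent groups, for $c\le4$;
\item the $c$-nilpotent groups of exponent $n>1$, for $n$ prime to $c!$;
\item $\mathfrak Z_{c,p}$, for every $c$ and every prime $p$.
\end{enumerate}
It is the unique countable group $\mathbf G$ in the variety such that
\begin{enumerate}
\item[(i)] every finite subset of $\mathbf G$ lies in a subgroup which is an amalgamation base for the finite groups of the variety, and
\item[(ii)] for every such subgroup $B$, every finite $D\ge B$ in the variety embeds in $\mathbf G$ over $B$.
\end{enumerate}
\end{cor}

\begin{proof}
A nonempty basic open set of group structures on $\omega$ is given by a finite part of a multiplication table. Finitely generated nilpotent groups are residually finite, so this part is realized in a finite group $C$ of the variety. By Theorem \ref{thm:CAP} we may enlarge $C$ to an amalgamation base. If $C$ contains a given base $B$, we may also amalgamate it over $B$ with a given $D$. Every finite group of the variety lies in a countably infinite one. Hence (i) and (ii) are countable conjunctions of dense open conditions. A back-and-forth argument along finite amalgamation bases shows that any two countable groups satisfying them are isomorphic.
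\end{proof}

\begin{rem}\label{rem:limit}
We do not know whether there is a generic $c$-nilpotent group for $c\ge5$. The present method cannot go much further, since Lemma \ref{lem:pairing} is false for $c=2p+2$. By \cite[Lemma 2.1(ii)]{Tur} with $h=3$ and $r=1$, some finite $p$-group of that class has a noncentral element $x$ with $x-1\in I_{3p}\subseteq I_c$. Embed it in a finite UL-equivalent $p$-group $H$ by Theorem \ref{thm:UL}. The normal subgroup $H\cap(1+I_c)$ is not central, so it contains some $x'\in Z_2(H)\setminus Z(H)$. Then $1\ne[x',y]\in H_c$ for some $y$. But every pairing as in Lemma \ref{lem:pairing} has $\langle x',y\rangle=0$.
\end{rem}

\end{document}
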